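\documentclass{amsart}
\usepackage{amssymb,latexsym,enumerate,url}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Property}[equation]{Property}

\numberwithin{equation}{section}

\newcommand{\Ord}{\mathcal{O}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}


\title[The possible numbers of left orders]
{The possible cardinalities of the space of left orders of a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linnell proved that no group has exactly $\aleph_0$ left orders.  We
show that if $\mu$ is any strong limit cardinal of countable
cofinality, then the number of left orders of a group never lies in
$[\mu,2^\mu)$, whereas every infinite cardinal
$\lambda=\lambda^{\aleph_0}$ does occur.  Whether other infinite
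cardinals occur is independent of ZFC.  We determine exactly which ones
do under a covering hypothesis that holds unless $0^\sharp$ exists.  We
also show that Linnell's theorem has no local version.
\end{abstract}

\keywords{left-ordered group, circular order, cardinal arithmetic,
derived set}

\subjclass[2020]{Primary: 20F60; Secondary: 06F15, 03E75, 20E08}
\maketitle

\section{Introduction}

By a left order on a group $G$ we mean a total order $<$ such that $x<y$
implies $gx<gy$ for all $g,x,y\in G$.  Such an order is determined by
its positive cone $\{g\in G\mid g>1\}$, so we may view the set $\Ord_G$
of left orders as a subset of $\{0,1\}^G$.  This subset is closed.  Thus
$\Ord_G$ is compact, Hausdorff and totally disconnected, and it is
metrizable when $G$ is countable \cite{Sikora04}.  For a finite subset
$F$ of $G$, let $V(G)_F$, or simply $V_F$, be the set of left orders in
which every element of $F$ is positive.  These sets are clopen and form
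a base.  Conjugation of positive cones gives an action of $G$ on
$\Ord_G$ by homeomorphisms.

We work in ZFC and write $\cont=2^{\aleph_0}$.  An infinite cardinal
$\mu$ is a strong limit if $2^\theta<\mu$ for all $\theta<\mu$; the
first two strong limits are $\aleph_0$ and $\beth_\omega$, and both have
countable cofinality.  For a totally ordered set $A$, we let $K(A)$
denote the set of all initial segments of $A$, including $\emptyset$ and
$A$.  We order $K(A)$ by inclusion and give it the order topology, in
which it is compact.

Tararin classified the groups with a finite nonzero number of left
orders, and that number is always a power of $2$
\cite[Theorem 5.2.1]{KopytovMedvedev96}.  Building on Zenkov's work on
locally indicable groups \cite{Zenkov97}, Linnell proved that $\Ord_G$
is never countably infinite \cite[Theorem 1.3]{Linnell11}.  Other proofs
are in \cite{CNR09,Clay09}, and there are analogues for circular orders
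\cite{CMR17} and locally invariant orders \cite{BCT22}.  For two-sided
orders the statement is false \cite{Buttsworth71}.  Linnell's theorem
shows that a countable group has either finitely many or $\cont$ left
orders, but it does not say which infinite cardinals arise from
arbitrary groups.  That is the question we consider here.

Our first result shows that the gap between $\aleph_0$ and $\cont$ is
the first of a proper class of gaps.

\begin{Thm} \label{Tgap}
Let $G$ be a group with infinitely many left orders.
\begin{enumerate}[\normalfont(a)]
\item \label{Tgapa}
$|\Ord_G|\ge|G|$.
\item \label{Tgapb}
If $\mu$ is a strong limit cardinal of countable cofinality and
$|\Ord_G|\ge\mu$, then $|\Ord_G|\ge2^\mu$.
\end{enumerate}
\end{Thm}

One might now expect $|\Ord_G|$ to be a power of $2$ whenever it is
nonzero.  This is far from being true.

\begin{Thm} \label{Trealize}
Let $A$ be a totally ordered set and let $\kappa=|A|+\aleph_0$.  Then
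there is a group $G$ of cardinality $\kappa$ such that
\[
|\Ord_G|=|K(A)|+\kappa^{\aleph_0}
\]
and $K(A)$ is homeomorphic to a clopen subset of $\Ord_G$.
\end{Thm}

We shall see that Theorem \ref{Trealize} accounts for all infinite
values of $|\Ord_G|$, given the following property of a cardinal
$\lambda$.

\begin{Property} \label{Pcover}
Whenever $\kappa<\rho\le\lambda$ are infinite cardinals and $\rho$ is a
successor cardinal, there is a family of $\rho$ subsets of $\rho$, each
of cardinality $\kappa$, such that every subset of $\rho$ of cardinality
$\kappa$ is contained in a member of the family.
\end{Property}

This is a form of Shelah's strong hypothesis.  It holds outright for
$\lambda\le\aleph_\omega$.  It holds for all $\lambda$ under the
generalized continuum hypothesis (GCH), and also if $0^\sharp$ does not
exist (Lemma \ref{Lcover}), so it cannot fail without large cardinals.

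\begin{Thm} \label{Texact}
Let $\lambda$ be an infinite cardinal with Property \ref{Pcover}.  Then
some group has exactly $\lambda$ left orders if and only if
$\lambda=|K(A)|$ for some totally ordered set $A$ with
$|A|^{\aleph_0}\le\lambda$.  Moreover every group $G$ with exactly
$\lambda$ left orders satisfies $|G|^{\aleph_0}\le\lambda$.
\end{Thm}

The last inequality is sharp for every infinite value of $|G|$, as one
sees by taking $A$ to be a cardinal in Theorem \ref{Trealize}.  Theorems
\ref{Tgap} and \ref{Trealize} and the ``if'' part of Theorem
\ref{Texact} need no set-theoretic hypothesis.  We do not know whether
Property \ref{Pcover} can be dropped from the rest of Theorem
\ref{Texact}.

\begin{Cor} \label{Cmain}
\begin{enumerate}[\normalfont(a)]
\item \label{Cmaina}
If $\lambda$ is infinite and $\lambda^{\aleph_0}=\lambda$, then some
group of cardinality $\lambda$ has exactly $\lambda$ left orders.  This
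applies to $\beth_{\omega_1}$, which is not a power of $2$.
\item \label{Cmainb}
Under GCH, an infinite cardinal $\lambda$ is the number of left orders
of a group if and only if $\lambda^{\aleph_0}=\lambda$, that is, if and
only if $\lambda$ has uncountable cofinality.
\item \label{Cmainc}
If ZFC is consistent, then so is the existence of a group with exactly
$\aleph_{\omega+\omega}$ left orders.  Thus the equivalence in
\eqref{Cmainb} is independent of ZFC.
\item \label{Cmaind}
Every nonempty compact totally disconnected metrizable space is
homeomorphic to a clopen subset of $\Ord_G$ for some countable group
$G$.
\end{enumerate}
\end{Cor}

Deroin, Navas and Rivas \cite[\S2.2]{DNR14} ask whether a left order can
be neither isolated nor contained in a Cantor subset of $\Ord_G$.
Applying \eqref{Cmaind} to a convergent sequence shows that it can.
Applying it to the ordinal spaces $\omega^\alpha+1$ shows that the
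Cantor--Bendixson ranks of $\Ord_G$, for $G$ countable, are unbounded
below $\omega_1$.  For two-sided orders, arbitrarily large finite ranks
were obtained by Kazmi \cite{Kazmi23}.

The proofs of Theorems \ref{Tgap} and \ref{Texact} follow Linnell in
looking for a small orbit in $\Ord_G$, whose stabilizer is then
bi-ordered.  Like Clay \cite{Clay09}, we look for it in a minimal closed
invariant set.  A restriction similar to Theorem
\ref{Tgap}\eqref{Tgapb} is known for pseudocompact homogeneous spaces
\cite{vanDouwen80}.  For Theorem \ref{Trealize} we build a group acting
on a large circle, with locally cyclic point stabilizers, in which every
element is a product of at most three involutions.  All left orders of a
central extension can then be read off from the circle.  The gluing step
is an order-theoretic form of Klein--Maskit combination; for related
constructions see \cite{BaikSamperton15,ClayGhaswala18,DicksSunic14}.
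The use of torsion to make an action on the circle rigid is familiar
from \cite{Calegari06}, and the argument that finds a base point for a
left order is the usual construction of a semiconjugacy \cite{Ghys01}.

\section{Preliminaries} \label{Spreliminaries}

We begin with a well-known sharpening of Linnell's theorem.

\begin{Lem} \label{Lcontinuum}
If $\Ord_G$ is infinite, then $|\Ord_G|\ge\cont$.
\end{Lem}
\begin{proof}
If $F\subseteq G$ is finite and $V(G)_F=\emptyset$, then by compactness
of $\{0,1\}^G$ there is a finitely generated subgroup $H_F\supseteq F$
with $V(H_F)_F=\emptyset$.  Choose a countable subgroup $H$ on which
infinitely many left orders of $G$ differ, and which contains $H_F$ for
every such $F\subseteq H$.  The restriction map $\Ord_G\to\Ord_H$ has
dense compact image, so it is onto.  Now $\Ord_H$ is infinite, hence
uncountable by \cite[Theorem 1.3]{Linnell11}.  Being compact and
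metrizable, it has cardinality $\cont$.
\end{proof}

\begin{Lem} \label{Lorbit}
Suppose $\Ord_G$ is infinite and let $Y$ be a $G$-orbit in $\Ord_G$.
Then there is an infinite cardinal $\theta$ such that
$2^\theta\le|\Ord_G|$ and $|G|\le|Y|\cdot2^\theta$.
\end{Lem}
\begin{proof}
Fix an order $<$ in $Y$ and let $H$ be its stabilizer.  Then $H$ has
index $|Y|$ and is bi-ordered by $<$.  Let $C_j\lhd D_j$ ($j\in J$) be
the jumps in the chain of convex subgroups of $H$, with $J$ ordered so
that $D_j\subseteq C_i$ when $j<i$.  Each nontrivial element of $H$ lies
in $D_j\setminus C_j$ for exactly one $j$, and $D_j/C_j$ embeds in
$\mathbb{R}$ by H\"older's theorem.  Put $\theta=|J|+\aleph_0$.

Choose a representative for each left coset of each $D_j$ in $H$, and
let $t_j(h)$ be the representative of $hD_j$.  The map
$h\mapsto(t_j(h)^{-1}hC_j)_{j\in J}$ from $H$ to $\prod_jD_j/C_j$ is
injective, because if $h^{-1}k\in D_j\setminus C_j$, then the images of
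$h$ and $k$ differ at $j$.  Thus $|H|\le\cont^{|J|}\le2^\theta$.

By Lemma \ref{Lcontinuum}, it remains to find $2^{|J|}$ left orders on
$G$.  Choose $1<h_j\in D_j\setminus C_j$ and put
$W_j=\{g\in G\mid g\le c\text{ for some }c\in C_j\}$.  The group $G$
acts by left multiplication on the chain of initial segments of $(G,<)$.
We have $h_jW_j\supsetneq W_j$, and $h_jW_i=W_i$ for $i>j$.  Given
$\epsilon\colon J\to\{\pm1\}$ and a finite subset $F$ of $J$, define a
left order as follows.  If $g$ fixes $W_j$ for all $j\in F$, it keeps
its sign.  Otherwise take the largest $j\in F$ with $gW_j\ne W_j$, and
call $g$ positive when $g^{\epsilon(j)}W_j\supsetneq W_j$.  In this
order $h_j^{\epsilon(j)}$ is positive for all $j\in F$.  By compactness,
there is a left order in which $h_j^{\epsilon(j)}$ is positive for all
$j\in J$.  Different $\epsilon$ give different orders.
\end{proof}

By Zorn's lemma, a nonempty $\Ord_G$ contains a minimal nonempty closed
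$G$-invariant subset $M$, which we call a \emph{minimal set}.  Every
orbit in $M$ is dense in $M$, and $M$ is covered by finitely many
translates of any nonempty relatively open subset.

The character of a point in a topological space is the least cardinality
of a neighbourhood base at that point.  We need two classical results,
for which see \cite{Hodel84}.  Let $\theta$ be an infinite cardinal.
\begin{itemize}
\item
(\v{C}ech--Posp\'{\i}\v{s}il)  If all points of a nonempty compact
Hausdorff space have character at least $\theta$, then the space has at
least $2^\theta$ points.
\item
(Hajnal--Juh\'asz)  If all points of a Hausdorff space have character at
most $\theta$, and every family of pairwise disjoint nonempty open sets
has at most $\theta$ members, then the space has at most $2^\theta$
points.
\end{itemize}

\begin{Lem} \label{Lcover}
Property \ref{Pcover} holds if $\lambda\le\aleph_\omega$, if GCH holds,
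or if $0^\sharp$ does not exist.  It implies that
$d^\chi\le d^+\cdot2^\chi$ for all infinite cardinals $d$ and $\chi$
with $d<\lambda$.
\end{Lem}
\begin{proof}
Let $\kappa$ and $\rho$ be as in Property \ref{Pcover}.  Every subset of
$\rho$ of cardinality $\kappa$ is bounded.  If $\rho=\kappa^+$, we may
therefore use initial segments, and the case $\rho=\aleph_n$ follows by
induction on $n$.  Under GCH we have $\rho^\kappa=\rho$.  If $0^\sharp$
does not exist, then every uncountable set of ordinals lies in a
constructible set of the same cardinality, by Jensen's covering theorem
\cite[Chapter 18]{Jech03}.  Since $\rho$ has only $\rho$ constructible
bounded subsets, this deals with uncountable $\kappa$.  For
$\kappa=\aleph_0$, first cover by sets of cardinality $\aleph_1$, and
then apply the case $\rho=\aleph_1$ to each of these.

The last assertion is clear if $\chi\ge d$.  Otherwise every function
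$\chi\to d^+$ has its range in one of $d^+$ fixed sets of cardinality
$\chi$, so $d^\chi\le d^+\cdot\chi^\chi=d^+\cdot2^\chi$.
\end{proof}

Finally we fix some language for circles.  A \emph{segment} is a densely
ordered set, possibly a single point, in which every subset has a least
upper bound.  A \emph{circle} is a circularly ordered set obtained from
a segment with more than one point by identifying its two endpoints.
Cutting a circle at any point gives a segment.  Actions on circles will
always preserve the circular order.

If each point of a circle $S$ is replaced by a segment, we obtain a
circle $S'$ and a collapsing map $S'\to S$, which we call a
\emph{blow-up}.  The inverse limit of a sequence of blow-ups is again a
circle, and it is a blow-up of each term.  Indeed by cutting it suffices
to check this for segments, where density is clear and least upper
bounds can be computed one coordinate at a time.

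\section{Proof of Theorem \ref{Tgap}}

\begin{proof}[Proof of Theorem \ref{Tgap}]
Part \eqref{Tgapa} follows from Lemma \ref{Lorbit}, because
$|Y|\le|\Ord_G|$.  For \eqref{Tgapb}, Lemma \ref{Lcontinuum} allows us
to assume that $\mu$ is uncountable.  Choose infinite cardinals
$\mu_0<\mu_1<\cdots$ with supremum $\mu$.  As $\mu$ is a strong limit,
$\prod_n\mu_n=\mu^{\aleph_0}=2^\mu$ \cite[Chapter 5]{Jech03}.  Let $M$
be a minimal set in $\Ord_G$.  If all points of $M$ have character at
least $\mu$ in $M$, then $|M|\ge2^\mu$ by the
\v{C}ech--Posp\'{\i}\v{s}il theorem.

Suppose next that for every $n$ there are $\mu_n$ pairwise disjoint
nonempty open subsets of $M$.  If $U$ is a nonempty clopen subset of
$M$, then finitely many translates of $U$ cover $M$, so one translate
meets $\mu_n$ of these sets.  Hence $U$ itself contains $\mu_n$ pairwise
disjoint nonempty clopen sets.  We can therefore construct a tree of
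nonempty clopen sets, in which each set at level $n$ contains $\mu_n$
pairwise disjoint sets at level $n+1$.  Every branch has nonempty
intersection, so $|M|\ge\prod_n\mu_n=2^\mu$.

In the remaining case there is an $n$ such that some point of $M$ has
character at most $\mu_n$, and every family of pairwise disjoint
nonempty open subsets of $M$ has at most $\mu_n$ members.  The orbit $Y$
of this point is dense in $M$, so the Hajnal--Juh\'asz theorem applies
to $Y$ and gives $|Y|\le2^{\mu_n}<\mu$.  On the other hand $|G|\ge\mu$,
since $2^{|G|}\ge|\Ord_G|\ge\mu$.  Thus the cardinal $\theta$ of Lemma
\ref{Lorbit} satisfies $2^\theta\ge\mu$.  It follows that
$\theta\ge\mu$, and so $|\Ord_G|\ge2^\theta\ge2^\mu$.
\end{proof}

\section{Proof of Theorem \ref{Trealize}}

Let $\Gamma$ be a group acting on a circle $S$ and let $E\subseteq S$.
Write $\Gamma_x$ for the stabilizer of $x$.  We call $(\Gamma,S,E)$
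\emph{admissible} if it has the following property.

\begin{Property} \label{Padmissible}
\begin{enumerate}[\normalfont(a)]
\item \label{Padma}
For every $x\in S$, the group $\Gamma_x$ is trivial or infinite cyclic.
\item \label{Padmb}
$E$ is $\Gamma$-invariant and contains a point with trivial stabilizer.
\item \label{Padmc}
No nontrivial element of $\Gamma$ fixes two points of $E$.
\end{enumerate}
\end{Property}

\begin{Lem} \label{Lextend}
Let $\kappa$ be infinite and let $(\Gamma,S,E)$ be admissible with
$|\Gamma|,|E|\le\kappa$.  Then there are an admissible triple
$(\Gamma',S',E')$, with $\Gamma\le\Gamma'$ and
$|\Gamma'|,|E'|\le\kappa$, and a $\Gamma$-equivariant blow-up
$\pi\colon S'\to S$, such that the following hold.
\begin{enumerate}[\normalfont(i)]
\item \label{Lexti}
If $x\in S\setminus E$, then $\pi^{-1}(x)$ is a single point.  This
point is not in $E'$, and its stabilizer in $\Gamma'$ is $\Gamma_x$.
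\item \label{Lextii}
$|S'|\le|S|+\kappa^{\aleph_0}$.
\item \label{Lextiii}
For each $p\in E$ there is an involution $r_p\in\Gamma'$ which inverts
every element of $\Gamma_p$ by conjugation and maps
$S'\setminus\pi^{-1}(p)$ into $\pi^{-1}(p)$.
\item \label{Lextiv}
If $1\ne g\in\Gamma$, then there is an involution $r\in\Gamma'$ such
that $gr$ either fixes a point of $E'$ or is a product of two
involutions of $\Gamma'$.
\end{enumerate}
\end{Lem}
\begin{proof}
We first define $\Gamma'$.  Let $R$ be a set of orbit representatives
for $E$, and put
\[
\Gamma'=\langle\Gamma,\ r_p\ (p\in R)\mid
r_p^2=1,\ r_pcr_p=c^{-1}\ (c\in\Gamma_p)\rangle.
\]
This is the fundamental group of a star-shaped tree of groups, with
central group $\Gamma$, outer groups $\Gamma_p\rtimes\langle r_p\rangle$
and edge groups $\Gamma_p$.  In the Bass--Serre tree \cite{Serre80} the
vertices belonging to the outer groups have valency two, and we regard
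them as midpoints of edges.  We obtain a tree $T$ on whose vertices
$\Gamma'$ acts transitively.  The stabilizer of a base vertex $v$ is
$\Gamma$, and the oriented edges starting at $v$ are identified
$\Gamma$-equivariantly with $E$.  For $p\in R$, the involution $r_p$
sends the edge $p$ to its reverse $\bar p$.  For the other $p\in E$ we
define $r_p$ by conjugating with an element of $\Gamma$.  Both $\Gamma'$
and $T$ have cardinality at most $\kappa$.

By Property \ref{Padmissible}\eqref{Padmc},
\begin{equation} \label{Epath}
\text{no nontrivial element of $\Gamma'$ fixes a path of length two in
$T$ pointwise.}
\end{equation}
An element fixing an end of $T$ shifts a ray to that end by some
integer.  This gives a homomorphism from the stabilizer of the end to
$\mathbb{Z}$, which is injective by \eqref{Epath}.  So the stabilizer of
an end is trivial or infinite cyclic.  Each of its nontrivial elements
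is a translation along an axis, and the two ends of this axis are the
only ends that it fixes.

Next we define $S'$.  The induced $\Gamma'$-set $\Gamma'\times_\Gamma S$
is a disjoint union of circles $S_w$, one for each vertex $w$ of $T$,
with $S_v=S$.  The oriented edges starting at $w$ are identified with a
subset $E_w$ of $S_w$.  Attach a leaf to $w$ for every point of $S_w$,
including the points of $E_w$.  Order the leaves at $w$ circularly as in
$S_w$, and insert each edge $p\in E_w$ immediately after the leaf $p$.
Let $S'$ be the set of all leaves together with all ends of $T$.  Three
distinct points of $S'$ span a tripod whose centre is a vertex $w$ of
$T$, and we orient them according to the three directions which they
determine at $w$.  This rule is $\Gamma'$-invariant.

To see that it makes $S'$ a circle, let $S^{(k)}$ be the union of the
$S_w$ with $w$ at distance at most $k$ from $v$.  Then $S^{(0)}=S$, and
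$S^{(k+1)}$ is a blow-up of $S^{(k)}$, as follows.  If the edge $p$
leads from a vertex at distance $k$ to a vertex $w$ at distance $k+1$,
then the point $p$ is replaced by the segment obtained by cutting $S_w$
at $\bar p$.  The first point of this segment is named $p$ and the last
is named $\bar p$.  A point of the inverse limit is either an eventually
constant sequence, which is a leaf, or a sequence of edges forming a ray
from $v$, which is an end.  The resulting circular order agrees with the
tripod rule.  Thus $S'$ is a circle and the projection
$\pi\colon S'\to S^{(0)}$ is a blow-up.

The fibre of $\pi$ over $x\in S\setminus E$ is the leaf $x$.  The fibre
over $p\in E$ consists of the leaf $p$ and all leaves and ends on the
far side of the edge $p$.  Hence $\pi$ is $\Gamma$-equivariant, and
\eqref{Lextiii} holds because $r_p$ interchanges the two sides of that
edge.  The tree $T$ has at most $\kappa^{\aleph_0}$ ends, which proves
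\eqref{Lextii}.  The stabilizer in $\Gamma'$ of a leaf $x\in S$ is
$\Gamma_x$, and every leaf is a translate of such a leaf.  So
$(\Gamma',S')$ satisfies Property \ref{Padmissible}\eqref{Padma}.

It remains to choose $E'$.  Call the axis of a translation in $\Gamma'$
\emph{reversible} if some element of $\Gamma'$ interchanges its ends.
Choose one end of each irreversible axis; by working with orbit
representatives, we can do this $\Gamma'$-equivariantly.  Fix $p\in E$
with $\Gamma_p=1$, and let $E'$ consist of the chosen ends and the
$\Gamma'$-orbit of the leaf $p$.  Then $|E'|\le\kappa$, and both
Property \ref{Padmissible}\eqref{Padmb} and \eqref{Lexti} hold.  Since
stabilizers of ends are cyclic, two axes with a common end coincide.  So
a nontrivial element fixing two points of $E'$ would be a translation
along an axis both of whose ends were chosen, which is impossible.
Therefore $(\Gamma',S',E')$ is admissible.

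Finally let $1\ne g\in\Gamma$, keep the same $p$, and put $f=gr_p$.
Then $f$ carries the edge $\bar p$, which ends at $v$, to the edge $gp$,
which starts at $v$ and differs from $p$.  Consequently $f$ is a
translation.  If its axis is irreversible, then $f$ fixes a point of
$E'$.  Otherwise some $h\in\Gamma'$ acts on the axis as a reflection,
and so does $hf$.  By \eqref{Epath}, $h$ and $hf$ are involutions, and
$f=h(hf)$.  This proves \eqref{Lextiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trealize}]
We begin with a reduction.  Let $B$ be the set of finite sequences of
ordinals less than $\kappa$, ordered lexicographically, with each
sequence preceding its extensions.  Distinct infinite sequences
determine distinct initial segments of $B$.  Also $B$ is a countable
union of well-ordered sets, each having at most $\kappa$ initial
segments.  Thus $|K(B)|=\kappa^{\aleph_0}$.  As $B$ has a least element,
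$K(A)$ is clopen in $K(A+B)$, where $A+B$ is the ordered sum.  Replacing
$A$ by $A+B$, we may assume that $|A|=\kappa$ and that $K=K(A)$ has
cardinality $\lambda\ge\kappa^{\aleph_0}$.  It is now enough to find a
group $G$ of cardinality $\kappa$ such that $|\Ord_G|\le\lambda$ and $K$
is homeomorphic to a clopen subset of $\Ord_G$.

\smallskip
\emph{Step 1: an action on a circle.}
The pairs of consecutive points of $K$ correspond to the elements of
$A$.  Insert a copy of $\mathbb{R}$ between the two points of each such
pair, and use one further copy to join the greatest point of $K$ to the
least point $o$.  The result is a circle $S_0$ of cardinality $\lambda$.
Let $a$ fix $K$ pointwise and act on each copy of $\mathbb{R}$ by
$t\mapsto t-1$.  Put $\Gamma_0=\langle a\rangle$, and let $E_0$ be the
set of integer points in the copies of $\mathbb{R}$.  Then
$(\Gamma_0,S_0,E_0)$ is admissible.  Repeated use of Lemma \ref{Lextend}
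gives triples $(\Gamma_n,S_n,E_n)$ and blow-ups $S_{n+1}\to S_n$.

The group $\Gamma=\bigcup_n\Gamma_n$ acts faithfully on the circle
$S=\varprojlim S_n$.  It has cardinality $\kappa$, because the
involutions $r_p$ with $p\in E_0$ are distinct.  We record four facts.

First, $|S|\le\lambda$.  Indeed $|S_n|\le\lambda$ for all $n$, by
\eqref{Lextii}.  By \eqref{Lexti}, a point $(x_n)$ of $S$ is determined
by $x_m$ as soon as $x_m\notin E_m$.  The remaining points lie in
$\prod_nE_n$, which has cardinality at most $\kappa^{\aleph_0}$.

Second, every point stabilizer in $\Gamma$ is torsion-free and locally
cyclic.  This is because finitely many elements fixing $(x_n)$ lie in
$(\Gamma_m)_{x_m}$ for some $m$.

Third, \eqref{Lexti} shows that each point of $K$ has a single preimage
in $S$, with stabilizer $\langle a\rangle$.  We regard $K$ as a subset
of $S$.

Fourth, every $g\in\Gamma$ is a product of at most three involutions.
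To see this, suppose $1\ne g\in\Gamma_n$ and take $r\in\Gamma_{n+1}$ as
in \eqref{Lextiv}.  If $gr$ fixes a point $p\in E_{n+1}$, then
$r_p\in\Gamma_{n+2}$ inverts $gr$, so $(r_pgr)^2=1$.  In either case of
\eqref{Lextiv}, therefore, $gr$ is a product of at most two involutions.

\smallskip
\emph{Step 2: the group $G$.}
Order $S$ totally by starting at $o$ and going once round.  Give
$L=\mathbb{Z}\times S$ the lexicographic order, and identify $S$ with
$\{0\}\times S$.  Every nonempty subset of $L$ which is bounded above
has a supremum.  Define $z(n,x)=(n+1,x)$.  Each element of $\Gamma$
lifts to an order-preserving bijection of $L$ commuting with $z$,
uniquely up to powers of $z$.  Let $G$ be the group of all these lifts.
Then $G$ is torsion-free, $z$ is central, $G/\langle z\rangle=\Gamma$
and $|G|=\kappa$.

Each stabilizer $G_x$, for $x\in L$, embeds in a point stabilizer of
$\Gamma$.  It is therefore torsion-free and locally cyclic, and has at
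most two left orders.  Let $b$ be the lift of $a$ fixing $o$.  Then
$G_x=\langle b\rangle$ for $x\in K$.  By projecting to $S_0$, we see
that $bx<x$ for every $x\in L$ outside $\bigcup_nz^nK$.

Any involution of $\Gamma$ has a lift $s$ with $s^2\in\{1,z\}$, and then
$s^2=z$ because $G$ is torsion-free.  So every $g\in G$ can be written
as
\[
g=z^ns_1\cdots s_m,\qquad 0\le m\le3,\quad s_i^2=z.
\]
Suppose $G$ acts by order-preserving maps on any totally ordered set, in
such a way that $zx>x$ for all $x$.  If $s^2=z$, then $x<sx<zx$ for all
$x$.  Hence for $g$ as above,
\begin{equation} \label{Ebound}
z^nx\le gx\le z^{n+3}x\quad\text{for all }x.
\end{equation}

\smallskip
\emph{Step 3: the left orders of $G$.}
Say that a left order on $G$ is \emph{based at} $x\in L$ if every $g$
with $gx>x$ is positive.  Restriction is a bijection from the orders
based at $x$ to the left orders of $G_x$.  So there are one or two
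orders based at $x$, and they are the same as those based at $zx$.

We claim that every left order $\prec$ with $1\prec z$ is based at some
point.  Since $z$ is central, \eqref{Ebound} applies to the action of
$G$ on $(G,\prec)$.  If $g=z^ns_1\cdots s_m\preceq1$, we get
$z^n\preceq g\preceq1$, and so $n\le0$.  Applying \eqref{Ebound} to $L$
now gives $go\le z^3o$.  We may therefore define
\[
x=\sup\{go\mid g\preceq1\}\in L.
\]
For $h\in G$ we have $hx=\sup\{go\mid g\preceq h\}$.  Thus $h\preceq1$
implies $hx\le x$, which proves the claim.  Any left order with
$z\prec1$ is the reverse of one with $1\prec z$, so
$|\Ord_G|\le4|S|\le\lambda$.

\smallskip
\emph{Step 4: the clopen set.}
For $x\in K$, let $\phi(x)$ be the unique order based at $x$ in which
$b$ is positive.  An order in which $b$ is positive cannot be based at a
point that $b$ moves down.  So by Step 3, $\phi$ maps $K$ onto the
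clopen set $V_{\{z,b\}}$.

The set $K$ is closed and bounded in $L$, being the fixed set of $b$ in
the interval $[o,\max K]$.  It is therefore compact in the subspace
topology, which must then be its order topology.  If
$g\notin\langle b\rangle$, then $g$ fixes no point of $K$, and
$\phi^{-1}(V_{\{g\}})=\{x\in K\mid gx>x\}$ is open.  If
$g\in\langle b\rangle$, then $\phi^{-1}(V_{\{g\}})$ is $K$ or
$\emptyset$.  Thus $\phi$ is continuous.

Now let $x<y$ in $K$.  Choose $p\in E_0$ in a copy of $\mathbb{R}$ lying
between $x$ and $y$, and $q\in E_0$ in the copy which joins $\max K$ to
$o$.  Let $I_p$ and $I_q$ be their preimages in $S$, so that in $L$ we
have
\[
x<I_p<y<I_q<zx<zI_p<zy.
\]
Let $s$ and $t$ be the lifts of $r_p$ and $r_q$ with $s^2=t^2=z$.  Each
of $s$ and $t$ maps any $u\in L$ into the interval $(u,zu)$, so
\eqref{Lextiii} gives $sx\in I_p$, $sy\in zI_p$ and $tx,ty\in I_q$.
Hence $s^{-1}tx>x$ and $s^{-1}ty<y$, and therefore $\phi(x)\ne\phi(y)$.
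As $K$ is compact, $\phi$ is a homeomorphism onto $V_{\{z,b\}}$.
\end{proof}

\section{Proof of Theorem \ref{Texact}}

\begin{Lem} \label{Lcuts}
Let $\kappa<\lambda$ be infinite cardinals, where $\lambda$ has
countable cofinality and Property \ref{Pcover}.  Let $X$ be a closed
subset of $\{0,1\}^\kappa$ with $|X|=\lambda$.  Then there is a totally
ordered set $A$ with $|A|\le\kappa$ and $|K(A)|=\lambda$.
\end{Lem}
\begin{proof}
Order $X$ lexicographically, and write $x\res\alpha$ for the restriction
of $x$ to $\alpha$.  Every $B\subseteq X$ has a least upper bound $x$ in
$X$, defined recursively as follows.  Put $x(\alpha)=1$ if some element
of $B$ extends $x\res\alpha$ by a $1$, or if no element of $X$ extends
$x\res\alpha$ by a $0$; otherwise put $x(\alpha)=0$.  By induction and
compactness, every $x\res\alpha$ with $\alpha\le\kappa$ extends to an
element of $X$, so $x\in X$.  Looking at first differences shows that
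$x$ is the least upper bound.  The case $B=\emptyset$ of this argument
shows that every nonempty closed subset of $X$ has a least element.

If $A\subseteq X$, then an initial segment of $A$ is determined by its
least upper bound in $X$, together with whether it contains that bound.
Hence $|K(A)|\le\lambda$.  It now suffices to find, for each successor
cardinal $\rho$ with $\kappa<\rho<\lambda$, a set $A_\rho\subseteq X$
with $|A_\rho|\le\kappa$ and $|K(A_\rho)|>\rho$.  For then we may take
$A$ to be the union of the $A_\rho$ over a countable set of $\rho$ which
is cofinal in $\lambda$.

Put $X_\alpha=\{x\res\alpha\mid x\in X\}$, and let $\delta\le\kappa$ be
least with $|X_\delta|>\rho$.  Then $\delta$ is a limit ordinal, and
$N=\bigcup_{\alpha<\delta}X_\alpha$ has cardinality at most $\rho$.
Each $x\in X_\delta$ determines a subset
$\{x\res\alpha\mid\alpha<\delta\}$ of $N$ of cardinality at most
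$\kappa$.  By Property \ref{Pcover}, there are $N_0\subseteq N$ and
$Z\subseteq X_\delta$, with $|N_0|\le\kappa$ and $|Z|>\rho$, such that
$N_0$ contains this subset for every $x\in Z$.

For $s\in N_0$, let $a_s$ be the least element of $X$ extending $s$, and
put $A_\rho=\{a_s\mid s\in N_0\}$.  If $x<y$ in $Z$ first differ at
$\alpha$ and $s=y\res(\alpha+1)$, then $x<a_s\res\delta\le y$.  So the
initial segments $\{a\in A_\rho\mid a\res\delta\le x\}$, for $x\in Z$,
are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Texact}]
The ``if'' part follows from Theorem \ref{Trealize}.  Conversely suppose
$|\Ord_G|=\lambda$.  Then $\lambda\ge\cont$ by Lemma \ref{Lcontinuum}.

Assume first that $\lambda$ has uncountable cofinality.  Every countable
subset of $\lambda$ is bounded, and by Lemma \ref{Lcover} we have
$d^{\aleph_0}\le\lambda$ for all $d<\lambda$.  Hence
$\lambda^{\aleph_0}=\lambda$.  We may take $A=\lambda$, and
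$|G|^{\aleph_0}\le\lambda$ by Theorem \ref{Tgap}\eqref{Tgapa}.

Now assume that $\lambda$ has countable cofinality.  By K\"onig's
theorem $\lambda$ is not a power of $2$, so $2^\theta\le\lambda$ implies
$2^\theta<\lambda$.  Let $M$ be a minimal set in $\Ord_G$.  Then $M$ is
a countable union of sets of cardinality less than $\lambda$.  By the
Baire category theorem, one of these is dense in a nonempty open subset
of $M$.  Taking finitely many translates, we obtain a dense subset $D$
of $M$ and an infinite cardinal $d$ with $|D|\le d<\lambda$.

Let $\chi$ be the least infinite cardinal such that some point of $M$
has character at most $\chi$ in $M$, and let $Y$ be the orbit of such a
point.  We have $2^\chi\le\lambda$; this is clear if $\chi=\aleph_0$,
and otherwise it follows from the \v{C}ech--Posp\'{\i}\v{s}il theorem.
For $y\in Y$, take a neighbourhood base $\mathcal{B}_y$ of cardinality
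at most $\chi$, and form $D_y$ by choosing a point of $D$ in each member
of $\mathcal{B}_y$.  Then $y$ is the only point lying in the closure of
$U\cap D_y$ for all $U\in\mathcal{B}_y$.  So $y$ is determined by a
family of at most $\chi$ subsets of $D$, each of cardinality at most
$\chi$.  Using Lemma \ref{Lcover}, we deduce that
\[
|Y|\le(d^\chi)^\chi=d^\chi\le d^+\cdot2^\chi<\lambda.
\]
Lemma \ref{Lorbit} now gives $|G|<\lambda$, and then
$|G|^{\aleph_0}\le|G|^+\cdot\cont<\lambda$.  Finally $\Ord_G$ is a
closed subset of $\{0,1\}^G$, so Lemma \ref{Lcuts} with $\kappa=|G|$
supplies the required set $A$.
\end{proof}

\section{Proof of Corollary \ref{Cmain}}

\begin{proof}[Proof of Corollary \ref{Cmain}]
For \eqref{Cmaina}, take $A=\lambda$ in Theorem \ref{Trealize}.  The
cardinal $\beth_{\omega_1}$ is a strong limit of uncountable cofinality,
so it equals its own $\aleph_0$th power and is not a power of $2$.

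Under GCH, an infinite cardinal $\lambda$ of uncountable cofinality
satisfies $\lambda^{\aleph_0}=\lambda$.  One of countable cofinality is
a strong limit, and is excluded by Theorem \ref{Tgap}\eqref{Tgapb}.
This proves \eqref{Cmainb}.

For \eqref{Cmainc}, start with a model of GCH and use Easton's forcing
\cite[Theorem 15.18]{Jech03} to add $\aleph_{\omega+n+1}$ Cohen subsets
of $\omega_n$ for each $n<\omega$.  Cardinals are preserved, and
$2^{\aleph_n}=\aleph_{\omega+n+1}$ in the extension.  Let $A_n$ be the
set of ground model functions $\alpha\to\{0,1\}$ with $\alpha<\omega_n$,
ordered lexicographically, with each function preceding its extensions.
Then $|A_n|=\aleph_n$.  All proper initial parts of the generic
functions $\omega_n\to\{0,1\}$ lie in $A_n$, so these functions
determine distinct initial segments of $A_n$.  Hence
$|K(A_n)|=\aleph_{\omega+n+1}$.  For the ordered sum $A=A_0+A_1+\cdots$
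we obtain $|K(A)|=\aleph_{\omega+\omega}$, while
$|A|^{\aleph_0}\le\cont^{\aleph_0}=\aleph_{\omega+1}$.  Theorem
\ref{Trealize} gives a group with exactly $\aleph_{\omega+\omega}$ left
orders, and this cardinal has countable cofinality.

For \eqref{Cmaind}, embed the given space $X$ in the Cantor set in
$\mathbb{R}$, and let $A$ be the countable ordered set of bounded
components of $\mathbb{R}\setminus X$.  Sending $x\in X$ to the set of
those components lying to its left is an order isomorphism $X\to K(A)$,
and hence a homeomorphism.  Now apply Theorem \ref{Trealize}.
\end{proof}

\end{document}
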